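\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{[\![#1]\!]}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\problemdef}[3]{\begin{center}\begin{minipage}{0.93\linewidth}
\textsc{#1}\\[2pt]\begin{tabular}{@{}l p{0.8\linewidth}@{}}
\textbf{Input:}&#2\\\textbf{Question:}&#3\end{tabular}\end{minipage}\end{center}}

\title{Tight Running Time Bounds and Parameterized Completeness for $L_p$-Norm Maximization over Zonotopes and $L_p$-Lipschitz Constants of Input Convex Neural Networks}
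\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lipschitz constant of a two-layer input-convex ReLU network with $d$ inputs and $n$ hidden neurons is the largest dual norm of a point in a zonotope with $n$ generators in $\R^d$. Vertex enumeration finds it in about $n^{d-1}$ steps. For the $L_p$-norms with $1<p<\infty$, this problem was recently shown to be W[1]-hard with respect to $d$, with a lower bound of the form $n^{\Omega(d)}$ under the Exponential Time Hypothesis. That hypothesis has since been announced to be false.

We strengthen both results for every rational $p\in(1,\infty)$. First, we obtain the exact exponent. An $O(n^{d-1-\varepsilon})$-time algorithm in any single dimension $d\ge3$ would solve CNF-SAT with $m$ variables and $s$ clauses of unbounded width in time $(2-\delta)^m s^{O(1)}$ for some $\delta>0$. No such algorithm is known to follow from the new algorithms for $k$-SAT. Second, the problem is hard for satisfiability of depth-two threshold circuits with size $s$ and $k\log s$ inputs, a W[1]-hard problem that is not known to be in W[1]. When numbers are written in unary, the two problems are equivalent under parameterized reductions.

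Both results come from encoding sparse trigonometric polynomials in zonotopes.
\end{abstract}

\section{Introduction}

A bound on the Lipschitz constant of a neural network certifies that nearby inputs have nearby outputs. Computing this constant exactly is hard even for ReLU networks with one hidden layer and few inputs~\cite{FGHS}. One may hope for better algorithms on \emph{input-convex neural networks} (ICNNs)~\cite{AXK}, whose weights after the first layer are nonnegative. For two-layer ICNNs, the $L_1$-Lipschitz constant is indeed computable in polynomial time, and the $L_\infty$-Lipschitz constant is fixed-parameter tractable with respect to the input dimension $d$~\cite{FGHS}.

For such networks, the task is the same as maximizing the dual norm over a zonotope. This geometric problem is much older~\cite{BGKL}. It is also known as \emph{Longest Vector Sum} and, for the Euclidean norm, as fixed-rank convex binary quadratic maximization~\cite{FFL}. For $n$ generators in $\R^d$, it can be solved with $O(n^{d-1}(d+\log n))$ arithmetic operations and norm evaluations~\cite{Shenmaier}. Whether the exponent must grow with $d$ for $p\in(1,\infty)$ was asked at COLT 2025~\cite{COLT}. Das et al.~\cite{Das} and several independent groups answered this by proving W[1]-hardness. Under the Exponential Time Hypothesis (ETH), their reduction excludes time $\rho(d)N^{o(d)}$, where $N$ is the input bit-length.

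This leaves two questions. The first concerns the true exponent. A bound of the form $N^{\Omega(d)}$ is compatible with time $N^{d/2}$ and says nothing about a given dimension such as $d=3$. Moreover, algorithms solving $k$-SAT in subexponential time for every fixed $k$ were announced in October 2026~\cite{OpenAI,Claude}. They refute both the ETH and its strong version (SETH), so even the weaker bound needs a new basis. The second question, posed in~\cite{Das}, concerns the exact parameterized complexity: does the problem belong to W[1]?

\subsection{Our Contributions}
All our results hold for every fixed $p\in(1,\infty)\cap\Q$, both for zonotopes and for two-layer ICNNs.

In Section~\ref{sec:tight}, we prove that an $O(N^\gamma)$-time algorithm in one fixed dimension $d$ solves \textsc{Max-SAT} with $m$ variables and $s$ clauses of arbitrary width in time
\[
2^{(\gamma/(d-1)+\varepsilon)m}\,s^{O(1)}\qquad\text{for every }\varepsilon>0
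\]
(Theorem~\ref{thm:tight}). This statement is unconditional, and it implies the earlier ETH bound. Under \emph{Weak SETH}, the version of SETH for unbounded clause width, it shows that \emph{the optimal exponent is exactly $d-1$ for every $d\geq3$}. Weak SETH is not known to be affected by the recent algorithms~\cite{AfterETH}. The lower bound already holds for integer generators with $O(\log n)$ bits.

In Section~\ref{sec:complete}, we replace \textsc{Clique} by a more general source problem: satisfiability of depth-two threshold circuits with size $s$ and $k\log s$ inputs, parameterized by $k$. We reduce this problem to norm maximization in dimension $O(k\log k)$. We also give a reduction in the opposite direction for instances written in unary (Theorem~\ref{thm:complete}). This classifies the unary problem exactly. It also shows that membership of the zonotope problem in W[1] would put CNF-SAT with $k\log s$ variables into W[1], which to our knowledge is open.

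The two theorems share their main steps. In Section~\ref{sec:trig}, we encode a trigonometric polynomial on a grid $\{0,\dots,K-1\}^{d-1}$ in a zonotope in $\R^d$, using a number of generators \emph{linear} in $K$ for each term. In Section~\ref{sec:digits}, we store Boolean variables in the digits of the grid coordinates. We show that clauses and threshold gates then become trigonometric polynomials with few terms, up to a small uniform error.

\subsection{Closest Results}
Das et al.~\cite{Das} reduce from \textsc{Multicolored Clique} with $k$ colors and use dimension $2k$ for $p=2$ and $4k$ for general $p$. As described in their paper, Cao et al.~\cite{Cao} reach dimension $2k+1$ for general $p$, and an automated proof~\cite{Pipeline} does so for $p=2$. Dewasurendra and Jayawardhana~\cite{DJ} treat $p=2$ in dimension $11k+1$. All these reductions spend at least two coordinates on each choice of a node, so they cannot yield an exponent above $d/2$. We spend one coordinate per choice and only one further coordinate in total.

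We borrow two ideas from~\cite{Das}. One is to enforce a discrete choice by a quadratic loss that outweighs a Lipschitz perturbation. The other is to add a long generator along the all-ones vector and expand the $L_p$-norm around it. Their version of the second step doubles the dimension, which we have to avoid.

\subsection{Further Related Work}
Splitting the variables of a formula into groups is the usual route to tight lower bounds from satisfiability~\cite{PW}. We use the width reduction of Schuler~\cite{Schuler}, which was applied to \textsc{Max-SAT} in~\cite{SST}. Approximating Fourier modes by ridge functions is classical in the theory of shallow networks~\cite{Barron}. The exchange of maxima in Lemma~\ref{lem:parabola} is an instance of Toland duality~\cite{Toland}. The triangular structure behind Lemma~\ref{lem:expansion} is that of the Cooley--Tukey transform~\cite{CT}.

Satisfiability problems with $k\log s$ variables define the M-hierarchy, which satisfies $\mathrm{M}[1]\subseteq\mathrm{W}[1]\subseteq\mathrm{M}[2]\subseteq\mathrm{W}[2]$; see~\cite[Chapter~16]{FG}. Satisfiability algorithms for sparse depth-two threshold circuits were given in~\cite{IPS}.

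\section{Preliminaries}\label{sec:prelims}

\textbf{Notation.}
Logarithms are binary, and $\e(\tau)=\exp(2\pi\mathrm{i}\tau)$. The bracket $\ind{\cdot}$ is $1$ if the enclosed statement is true and $0$ otherwise. We write $\one$ for the all-ones vector and $\dist$ for Euclidean distance. Throughout, $p\in(1,\infty)\cap\Q$ is fixed. Unless stated otherwise, constants in $O(\cdot)$ depend only on $p$.

\textbf{Zonotopes.}
The columns $g_1,\dots,g_n$ of $G\in\R^{d\times n}$ generate the zonotope $Z(G)=G\,[0,1]^n$. By convexity,
\[
\mu_p(G):=\max_{z\in Z(G)}\|z\|_p=\max_{\sigma\in\{0,1\}^n}\|G\sigma\|_p .
\]
We also use the identity $\max_{z\in Z(G)}z^\top x=\sum_j\max\{0,g_j^\top x\}$.

\textbf{Threshold Circuits.}
A \emph{depth-two threshold circuit} with $m\ge1$ inputs computes
\[
C(b)=\Big[\!\!\Big[\,\sum_j v_j\ind{a_j^\top b\ge\tau_j}\ge\tau_0\Big]\!\!\Big],\qquad b\in\{0,1\}^m,
\]
with $a_j\in\Z^m$ and $v_j,\tau_j,\tau_0\in\Z$. All weights are written in unary, so the \emph{size} of $C$ is $s=2+m+|\tau_0|+\sum_j(1+|v_j|+|\tau_j|+\|a_j\|_1)$. Up to a polynomial change in size, these are the depth-two majority circuits. They include all CNF formulas. A circuit can be \emph{padded} to any larger size by adding gates with $v_j=0$.

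\textbf{Complexity.}
We use fixed-parameter tractability, W[1], and many-one parameterized reductions as in~\cite{FG}. Following~\cite{AfterETH}, \emph{Weak SETH} is the hypothesis that for no $\delta>0$, satisfiability of CNF formulas with $m$ variables and $s$ clauses of arbitrary width can be decided in time $(2-\delta)^m(m+s)^{O(1)}$. In \textsc{Max-SAT}, one asks whether some assignment satisfies at least a given number of clauses.

\subsection{Problem Definitions}
\problemdef{$L_p$-Max on Zonotopes}{A matrix $G\in\Q^{d\times n}$ and a number $L\in\Q$. The parameter is $d$.}{Does $\mu_p(G)\ge L$ hold?}
In the \emph{unary} version, $G$ is an integer matrix, $L\in\N$, and all numbers are written in unary.

\problemdef{Log-Threshold-SAT}{A depth-two threshold circuit $C$ with $m$ inputs and size $s$. The parameter is $k=\lceil m/\log s\rceil$.}{Is there a $b\in\{0,1\}^m$ with $C(b)=1$?}
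Its restriction to CNF formulas is \textsc{Log-CNF-SAT}. This restriction is already W[1]-hard: for an instance of \textsc{Multicolored Clique}, write the chosen node of each color in binary and forbid each non-edge by one clause.

\section{Lipschitz Constants of Input-convex ReLU Networks}\label{sec:icnn}

We recall the known correspondence between networks and zonotopes~\cite{COLT,Das}. Let $1/p+1/p'=1$. Up to an additive constant, a two-layer ICNN computes a function $f(x)=\sum_j\max\{0,g_j^\top x+c_j\}$. Its $L_{p'}$-Lipschitz constant equals $\mu_p(G)$.

Indeed, the gradient of $f$ on each linear region lies in $Z(G)$, which gives the upper bound. For the lower bound, $(f(\tau x)-f(0))/\tau$ tends to $\max_{z\in Z(G)}z^\top x$ as $\tau\to\infty$, and we maximize over $\|x\|_{p'}=1$. The correspondence preserves $d$, $n$, and all weights. Thus we only discuss zonotopes from now on.

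\section{Encoding Trigonometric Polynomials in Zonotopes}\label{sec:trig}

In this section, we are given integers $r,t\ge1$, $K\ge2$, and $R\ge\max\{2,r,t\}$, a nonempty set $\Omega\subseteq\{0,\dots,K-1\}$, and a function
\[
F(x)=\re\sum_{j=1}^t u_j\,\e(\alpha_j^\top x),\qquad \alpha_j\in[0,1)^r,\quad u_j\in\mathbb{C},\quad |u_j|\le R .
\]
The coordinates of the $\alpha_j$ and the real and imaginary parts of the $u_j$ are rationals with $O(\log(RK))$ bits. Let $F^*=\max_{x\in\Omega^r}F(x)$.

Each term of $F$ varies in only one direction and has at most $rK$ periods on the grid. After adding a quadratic function, it is convex, and we can interpolate it by ReLUs with parallel breakpoint hyperplanes. The added quadratics are later cancelled by the curvature of the norm. We first carry this out for a paraboloid in place of the norm.

\begin{lemma}\label{lem:parabola}
Let $\lambda=125R^6$, $Q=20R\sum_j\alpha_j\alpha_j^\top$, and $A=\lambda I+Q$. There are $z_0,\dots,z_{n-1}\in\R\times\R^r$ with $RK\le n\le 11R^3K$ and entries of absolute value $(RK)^{O(1)}$ such that the translated zonotope $\mathcal P=z_0+Z(z_1,\dots,z_{n-1})$ satisfies
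\[
F^*\le\max_{(a,y)\in\mathcal P}\Big(a+\tfrac14y^\top A^{-1}y\Big)\le F^*+\tfrac15 .
\]
\end{lemma}

\begin{proof}
\textbf{Choice of a grid point.}
List $\Omega$ as $\omega_0<\omega_1<\cdots$. For $\xi\in\R$, define
\begin{align*}
V(\xi)&:=\xi^2-\dist(\xi,\Omega)^2=\max_{\omega\in\Omega}(2\omega\xi-\omega^2)\\
&\phantom{:}=2\omega_0\xi-\omega_0^2+\sum_{\nu\ge1}\max\{0,(\omega_\nu-\omega_{\nu-1})(2\xi-\omega_\nu-\omega_{\nu-1})\}.
\end{align*}
The last equality holds because the maximizing $\omega$ changes at the midpoints of consecutive elements of $\Omega$.

\textbf{Interpolation.}
Let $\psi_j(\tau)=20R\tau^2+\re(u_j\e(\tau))$. Since $4\pi^2<40$, we have $0<\psi_j''<80R$. With $\delta=1/(10R)$, define
\begin{align*}
\bar\psi_j(\tau)={}&\psi_j(0)+\frac{\psi_j(\delta)-\psi_j(0)}{\delta}\,\tau\\
&+\sum_{\nu=1}^{10RrK-1}\frac{\psi_j(\nu\delta+\delta)-2\psi_j(\nu\delta)+\psi_j(\nu\delta-\delta)}{\delta}\max\{0,\tau-\nu\delta\}.
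\end{align*}
The coefficients in the sum are positive by convexity. On $[0,rK]$, the function $\bar\psi_j$ is the piecewise linear interpolant of $\psi_j$ with step $\delta$. Hence, on this interval,
\[
0\le\bar\psi_j-\psi_j\le 80R\,\delta^2/8=1/(10R).
\]
Outside the interval, $\bar\psi_j$ continues a secant of $\psi_j$, so $\bar\psi_j\le\psi_j$ there.

\textbf{Combination.}
Set $H(x)=\lambda\sum_{i=1}^rV(x_i)+\sum_{j=1}^t\bar\psi_j(\alpha_j^\top x)$. Since $\sum_j\psi_j(\alpha_j^\top x)=x^\top Qx+F(x)$,
\[
H(x)-x^\top Ax=F(x)-\lambda\dist(x,\Omega^r)^2+\sum_{j=1}^t(\bar\psi_j-\psi_j)(\alpha_j^\top x).
\]
For $x\in\Omega^r$, every $\alpha_j^\top x$ lies in $[0,rK]$, so the right-hand side is at least $F(x)$. Now let $x\in\R^r$ be arbitrary and $\Delta=\dist(x,\Omega^r)$. The gradient of $F$ has Euclidean norm at most $2\pi tR\sqrt r\le7R^3$. Thus the right-hand side is at most
\[
F^*+7R^3\Delta-\lambda\Delta^2+\tfrac1{10}\le F^*+\tfrac{49}{500}+\tfrac1{10}<F^*+\tfrac15 .
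\]
Therefore $\sup_x(H(x)-x^\top Ax)\in[F^*,F^*+\frac15]$.

By construction, $H(x)=z_0^\top(1,x)+\sum_{\nu=1}^{n-1}\max\{0,z_\nu^\top(1,x)\}$ for vectors $z_\nu$ with entries $(RK)^{O(1)}$, where
\[
n=1+r(|\Omega|-1)+t(10RrK-1)\in[RK,11R^3K].
\]
This means that $H(x)=\max_{(a,y)\in\mathcal P}(a+y^\top x)$. The claim follows by exchanging the two maxima and using $\max_x(y^\top x-x^\top Ax)=\frac14y^\top A^{-1}y$.
\end{proof}

Near $\one$, the $L_p$-sphere is close to a paraboloid. This lets us pass to the $L_p$-norm without increasing the dimension.

\begin{proposition}\label{prop:trig}
In time $K(R\log K)^{O(1)}$, one can compute $G\in\Z^{(r+1)\times n}$ and $L\in\N$, with all numbers of absolute value $n^{O(1)}$, such that
\[
F^*\ge1\ \Longrightarrow\ \mu_p(G)\ge L+1,\qquad\qquad F^*\le0\ \Longrightarrow\ \mu_p(G)\le L-1 .
\]
\end{proposition}

\begin{proof}[Proof sketch]
Map $(a,y)\in\mathcal P$ to $\one+\varepsilon Jy+\frac{\varepsilon^2a}{p(r+1)}\one$, where $J$ is a suitable linear map into $\one^\perp$. The $p$-th power of the norm of this point is $r+1+\varepsilon^2(a+\frac14y^\top A^{-1}y)$, up to an error of order $\varepsilon^3$. One long generator realizes the translation. Finally, we scale and round. The full proof is in Appendix~\ref{app:trig}.
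\end{proof}

\section{Sparse Fourier Expansions over Digit Encodings}\label{sec:digits}

We now store a word in the digits of a grid point, leaving unused room in every digit. Given integers $h,r,\ell\ge1$ and $\kappa\ge2$, set
\[
D=2^h,\qquad B=4h\kappa^2D,\qquad K=B^\ell,\qquad q=r\ell .
\]
A \emph{word} is an array $y\in\{0,\dots,D-1\}^{r\times\ell}$. It holds $hq$ bits. Its encoding $X(y)\in\Z^r$ is given by
\[
X(y)_i=\sum_{a=1}^\ell y_{i,a}B^{a-1}.
\]
The encodings form the set $\Omega^r$, where $\Omega\subseteq\{0,\dots,K-1\}$ consists of the numbers all of whose base-$B$ digits are smaller than $D$.

A \emph{$w$-product} is a function $\Pi(y)=\prod_{i,a}\phi_{i,a}(y_{i,a})$ with two kinds of factors. At most $w$ factors are arbitrary functions with values in $\{0,1\}$. All others are \emph{characters} $\zeta\mapsto\e(\theta\zeta)$, each with its own frequency $\theta\in\Q$. For example, the indicator that a clause with at most $w$ literals is violated is a $w$-product, with $\theta=0$ at the digits that the clause does not read.

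\begin{lemma}\label{lem:expansion}
Let $\Pi$ be a $w$-product, let $\eta\in(0,1]$, and let $Y\ge D^w\exp(q/\kappa)/\eta$ be an integer. There are $t\le Y^{h+2}$ vectors $\alpha_j\in\{0,\frac1K,\dots,\frac{K-1}K\}^r$ and complex numbers $u_j$ with $|u_j|\le1$ such that
\[
\Big|\Pi(y)-\sum_{j=1}^tu_j\,\e\big(\alpha_j^\top X(y)\big)\Big|\le\eta\qquad\text{for every word }y .
\]
The $\alpha_j$ and the first $\nu$ bits of the $u_j$ can be computed in time polynomial in $Y^{h+2}$, $\log K$, $\nu$, and the encoding size of $\Pi$.
\end{lemma}

\begin{proof}
Write the $i$-th coordinate of a frequency vector $\alpha$ as $\sum_{a=1}^\ell\beta_{i,a}B^{-a}$ with $\beta_{i,a}\in\{0,\dots,B-1\}$. Dropping integer parts in the exponent gives
\begin{equation}\label{eq:triangular}
\e\big(\alpha^\top X(y)\big)=\prod_{i,a}\e\Big(y_{i,a}\,\frac{\beta_{i,a}+\rho_{i,a}}{B}\Big),\qquad\text{where }\rho_{i,a}=\sum_{a'>a}\beta_{i,a'}B^{a-a'} .
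\end{equation}
The offset $\rho_{i,a}$ depends only on the digits $\beta_{i,a'}$ with $a'>a$. So we can choose the digits of $\alpha$ one at a time, each time knowing the offset.

\textbf{One digit.}
Consider a factor $\phi$ and an arbitrary offset $\rho$. If $\phi$ is a character with frequency $\theta$, choose $\beta^*\in\{0,\dots,B-1\}$ such that
\[
\theta-(\beta^*+\rho)/B\equiv\delta\pmod1\qquad\text{with }|\delta|\le1/(2B).
\]
Otherwise, let $\beta^*=0$. Apply the discrete Fourier transform of length $D$ to $\zeta\mapsto\phi(\zeta)\e(-\zeta(\beta^*+\rho)/B)$. With $\beta(c)=(\beta^*+cB/D)\bmod B$, this gives
\begin{equation}\label{eq:onedigit}
\phi(\zeta)=\sum_{c=0}^{D-1}u(c)\,\e\Big(\zeta\,\frac{\beta(c)+\rho}{B}\Big)\qquad\text{for }\zeta\in\{0,\dots,D-1\},
\end{equation}
where $|u(c)|\le1$ for all $c$.

For a character, we have $u(c)=\frac1D\sum_{\zeta=0}^{D-1}\e(\zeta(\delta-c/D))$. Let $c\ne0$ and $\bar c=\min\{c,D-c\}$. Then $\dist(\delta-c/D,\Z)\ge\bar c/(2D)$. Using $|\sin\pi\tau|\ge2\dist(\tau,\Z)$, we get
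\[
|u(c)|=\frac{|\sin(\pi D\delta)|}{D\,|\sin(\pi(\delta-c/D))|}\le\frac{\pi D}{2B\bar c}.
\]
Since $\sum_{c=1}^{D/2}1/c\le h$, every character satisfies
\begin{equation}\label{eq:leak}
\sum_{c\ne0}|u(c)|\le\frac{\pi hD}{B}\le\kappa^{-2}.
\end{equation}

\textbf{All digits.}
Process the positions $(i,a)$ row by row, with $a$ decreasing in each row. At position $(i,a)$, the earlier choices determine $\rho_{i,a}$. Expand $\phi_{i,a}$ by~\eqref{eq:onedigit} with this offset, branch over $c$, and set $\beta_{i,a}=\beta(c)$. This defines a $D$-ary tree of depth $q$. Each leaf has a frequency vector $\alpha$ and a coefficient $u$, the product of the numbers $u(c)$ along its path. By~\eqref{eq:triangular}, $\Pi(y)$ is exactly the sum of $u\,\e(\alpha^\top X(y))$ over all leaves.

\textbf{Pruning.}
Say that a path \emph{deviates} at a position if the factor there is a character and the path chooses $c\ne0$. Fix a set of $j$ character positions. At most $D^{w+j}$ paths deviate at exactly these positions. The absolute values of their coefficients sum to at most $D^w\kappa^{-2j}$. This follows by summing from the leaves upwards, because $|u(c)|\le1$ and~\eqref{eq:leak} hold at every node, whatever its offset.

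Choose $T\in\N$ with $\kappa^T\le Y<\kappa^{T+1}$, and keep the leaves with at most $T$ deviations. We use $\sum_j\binom qj\kappa^{-j}\le\exp(q/\kappa)$ twice. The error is at most
\[
D^w\sum_{j>T}\binom qj\kappa^{-2j}\le D^w\kappa^{-T-1}\exp(q/\kappa)\le\eta .
\]
Since $D^T\le\kappa^{hT}\le Y^h$, the number of kept leaves is at most
\[
D^w\sum_{j\le T}\binom qjD^j\le D^w(D\kappa)^T\exp(q/\kappa)\le Y^{h+2}.
\]
A depth-first search that stops after more than $T$ deviations lists them. It visits at most $(q+1)Y^{h+2}$ nodes, and the work at each node is polynomial in $D\le Y^{h+2}$ and the relevant bit-lengths.
\end{proof}

Combining this lemma with Section~\ref{sec:trig} gives the reduction that we use for both theorems.

\begin{proposition}\label{prop:master}
Let $S\ge2$ be an integer and let $P=\sum_jv_j\Pi_j$ be an integer-valued function on words, with at most $S$ terms. Suppose that each $\Pi_j$ is a $w$-product whose frequencies have $O(\log S)$ bits. Suppose also that $|v_j|\le S$, and that $\nu$ bits of each $v_j\in\mathbb{C}$ can be computed in time $(S\nu)^{O(1)}$. Set
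\[
Y=8S^2D^w3^{\lceil q/\kappa\rceil},\qquad R=2rSY^{h+2}.
\]
In time $K(R\log K)^{O(1)}$, one can compute $G\in\Z^{(r+1)\times n}$ and $L\in\N$, with all numbers of absolute value $n^{O(1)}$, such that
\[
\mu_p(G)\ \begin{cases}\ge L+1&\text{if $P(y)\ge1$ for some word $y$,}\\ \le L-1&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:expansion} with $\eta=1/(8S^2)$ to every $\Pi_j$, multiply by $v_j$, add, and take the real part. This approximates $P$ within $1/8$ by at most $SY^{h+2}$ terms with coefficients of absolute value at most $S$. Replace each coefficient by a Gaussian rational with $O(\log R)$ bits at distance at most $1/(8R)$. The resulting function $\tilde P$ satisfies $|\tilde P(X(y))-P(y)|\le1/4$ for all words $y$.

The function $F=2\tilde P-\frac12$ has at most $R$ terms, with coefficients of absolute value at most $R$. If $P(y)\ge1$ for some $y$, then $F^*\ge1$. Otherwise, $P\le0$ by integrality, and thus $F^*\le0$. Now apply Proposition~\ref{prop:trig}.
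\end{proof}

\section{The Optimal Exponent in Fixed Dimension}\label{sec:tight}

For the tight bound, we take digits so large that their unused room is a negligible fraction of the encoding.

\begin{theorem}\label{thm:tight}
Fix $p\in(1,\infty)\cap\Q$, an integer $d\ge2$, and $\gamma\ge1$. Suppose that \textsc{$L_p$-Max on Zonotopes} in dimension $d$ is solvable in time $O(N^\gamma)$, where $N$ is the input bit-length. Then, for every $\varepsilon>0$, there is a constant $c$ such that \textsc{Max-SAT} with $m$ variables and $s\ge2$ clauses of arbitrary width is solvable in time
\[
O\big(2^{(\gamma/(d-1)+\varepsilon)m}s^{c}\big).
\]
It suffices that the assumed algorithm handles integer instances whose numbers have absolute value $n^{O(1)}$, where $n$ is the number of generators.
\end{theorem}

\begin{proof}
Let $r=d-1$ and let $h\ge2$ be an integer constant chosen at the end. The constants in $O_h(\cdot)$ may also depend on $h$ and $d$. We may assume that no clause contains a variable twice.

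\textbf{Width reduction.}
Let $w=\lceil h\log(s+1)\rceil$. As long as some clause has more than $w$ literals, take the first such clause and branch into two cases:
\begin{enumerate}
\item[(i)] replace the clause by its first $w$ literals;
\item[(ii)] set these $w$ literals to false and simplify the formula.
\end{enumerate}
Clauses that become constant are removed, and the target value is adjusted. Neither branch turns a no-instance into a yes-instance. An assignment that reaches the target still does so in branch~(i) if it satisfies one of the $w$ literals, and in branch~(ii) otherwise.

A leaf is determined by the sequence of clauses at which~(ii) was chosen, and this sequence has length at most $m/w$. We therefore obtain at most $(s+1)^{m/w}\le2^{m/h}$ instances, each in polynomial time. Each has at most $m$ variables and at most $s$ clauses, all of width at most $w$.

\textbf{Construction.}
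Consider one such instance, with $s'$ clauses and target $\tau$. We may assume $1\le\tau\le s'$. Use the encoding from Section~\ref{sec:digits} with $\kappa=h$ and $\ell=\lceil m/(hr)\rceil$, and store $h$ variables in each digit. Define
\[
P(y)=s'-\tau+1-\sum_{\text{clauses }C}\ind{y\text{ violates }C}.
\]
Then $P(y)\ge1$ if and only if $y$ satisfies at least $\tau$ clauses. Every bracket is a $w$-product, and so is the constant function $1$. Hence Proposition~\ref{prop:master} applies with $S=s+1$ and yields an equivalent instance in dimension $d$.

\textbf{Running time.}
We have $\log B=h+3\log h+2$ and $q\le m/h+r$. Therefore,
\[
K\le B\cdot2^{(1+(3\log h+2)/h)\,m/r}.
\]
Further, $D^w\le2^h(s+1)^{h^2}$, which gives $Y\le3^{m/h^2}s^{O_h(1)}$. Since $h+2\le2h$, we obtain
\[
R\le2^{4m/h}s^{O_h(1)} .
\]
So both the construction time and the bit-length of the instance are at most
\[
K(R\log K)^{O(1)}\le2^{(1/r+\varepsilon_h)m}s^{O_h(1)},\qquad\text{where }\varepsilon_h=O\Big(\frac{\log h}{h}\Big).
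\]
Solving all instances takes time $2^{(\gamma/r+\gamma\varepsilon_h+1/h)m}s^{O_h(1)}$. It remains to choose $h$ with $\gamma\varepsilon_h+1/h\le\varepsilon$.
\end{proof}

The instances in this proof have bit-length $N=O(n\log n)$ for fixed $d$. Together with Section~\ref{sec:icnn}, this gives the following bound, which matches vertex enumeration.

\begin{corollary}\label{cor:tight}
Assume Weak SETH, and fix $p\in(1,\infty)\cap\Q$, $d\ge3$, and $\varepsilon>0$. Then \textsc{$L_p$-Max on Zonotopes} with $n$ generators in $\R^d$ is not solvable in time $O(n^{d-1-\varepsilon})$, even for integer entries with $O(\log n)$ bits. The same holds for computing the $L_p$-Lipschitz constant of a two-layer ICNN with $d$ inputs and $n$ hidden neurons.
\end{corollary}

Because of the gap in Proposition~\ref{prop:master}, the corollary also covers approximation within a factor $1+n^{-c}$, for a constant $c$ depending only on $p$.

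\section{Completeness for Depth-two Threshold Circuits}\label{sec:complete}

A threshold gate may read all variables, and we cannot shorten it as we did with clauses. However, it is a short combination of products of characters. Lemma~\ref{lem:expansion} handles such products regardless of how many variables they involve.

\begin{proposition}\label{prop:hard}
There is a polynomial-time reduction from \textsc{Log-Threshold-SAT} with parameter $k$ to unary \textsc{$L_p$-Max on Zonotopes} in dimension $O(k\log(k+1))$.
\end{proposition}

\begin{proof}
Let $C$ have $m$ inputs and size $s$. Then $m\le k\log s$ and $k\le m\le s$. Use the encoding from Section~\ref{sec:digits} with
\[
h=1,\qquad\kappa=k+1,\qquad\ell=\lceil\log s/\log B\rceil,\qquad r=\lceil m/\ell\rceil ,
\]
so that $B=8\kappa^2\ge32$ and each digit holds one input bit. We have $K\le Bs$ and $r\le\min\{m,k\log B+1\}$. Moreover, $\ell\le\log s$, and thus $q\le m+\ell\le\kappa\log s$.

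Each $a_j^\top b$ is an integer in $[-s,s]$. The discrete Fourier transform of length $2s+1$ gives
\[
\ind{a_j^\top b\ge\tau_j}=\sum_{c=0}^{2s}\hat u_{j,c}\,\e\Big(\frac{c\,a_j^\top b}{2s+1}\Big),\qquad|\hat u_{j,c}|\le1 .
\]
Each exponential is a product of characters of the individual bits, that is, a $0$-product. The function
\[
P(b)=1-\tau_0+\sum_jv_j\ind{a_j^\top b\ge\tau_j}
\]
is at least $1$ exactly when $C(b)=1$. It satisfies the assumptions of Proposition~\ref{prop:master} with $w=0$ and $S=3s^2$. Since $q/\kappa\le\log s$, the numbers $Y$, $R$, and $K$ are all $s^{O(1)}$. Hence the resulting instance can be written in unary in polynomial time. Its dimension is $r+1$.
\end{proof}

In the opposite direction, the curvature of the norm provides a short certificate for an optimal vertex.

\begin{proposition}\label{prop:member}
There is a parameterized reduction from unary \textsc{$L_p$-Max on Zonotopes} to \textsc{Log-Threshold-SAT}.
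\end{proposition}

\begin{proof}[Proof sketch]
An optimal vertex has the form $z=\sum_j\ind{g_j^\top y>0}\,g_j$, where $y$ is a rounded multiple of the gradient of $\|\cdot\|_p^p$ at $z$. Strict convexity shows that $O(\log N)$ bits per coordinate of $y$ suffice. The circuit takes $y$, $z$, and a transcript of the test $\|z\|_p\ge L$ as inputs and verifies that they are consistent. The full proof is in Appendix~\ref{app:member}.
\end{proof}

The two propositions together give our second main result.

\begin{theorem}\label{thm:complete}
For every fixed $p\in(1,\infty)\cap\Q$, unary \textsc{$L_p$-Max on Zonotopes} and \textsc{Log-Threshold-SAT} are equivalent under parameterized reductions. In particular, \textsc{$L_p$-Max on Zonotopes} is hard for \textsc{Log-Threshold-SAT}.
\end{theorem}

\begin{corollary}\label{cor:complete}
Let $p\in(1,\infty)\cap\Q$.
\begin{enumerate}
\item[(a)] If \textsc{$L_p$-Max on Zonotopes} belongs to $\mathrm{W}[1]$, then so do \textsc{Log-Threshold-SAT} and \textsc{Log-CNF-SAT}.
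\item[(b)] Unary \textsc{$L_p$-Max on Zonotopes} is fixed-parameter tractable if and only if satisfiability of depth-two threshold circuits is subexponential in the following sense. There are a constant $c$, a computable function $\rho$, and an algorithm that, given $j\ge1$ and a circuit with $m$ inputs and size $s$, decides satisfiability in time $\rho(j)2^{m/j}s^c$.
\end{enumerate}
The same statements hold for the $L_p$-Lipschitz constant of two-layer ICNNs.
\end{corollary}

\begin{proof}
Part~(a) holds because W[1] is closed under parameterized reductions. For~(b), by Theorem~\ref{thm:complete}, we may replace the zonotope problem by \textsc{Log-Threshold-SAT}. The rest is the standard miniaturization argument~\cite{FG}. Given a subexponential algorithm, choose $j=k$ and use $2^{m/k}\le s$. Conversely, take an algorithm with running time $\rho(k)s^c$, where $\rho$ is nondecreasing and $c\ge1$ is an integer. Padding the circuit to size $\max\{s,\lceil2^{m/(cj)}\rceil\}$ makes the parameter at most $cj$, and the running time becomes $O(\rho(cj)2^{m/j}s^c)$.
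\end{proof}

\section{Conclusion}
For every rational $p\in(1,\infty)$ and every $d\ge3$, vertex enumeration has the optimal exponent for $L_p$-norm maximization over zonotopes in $\R^d$, unless Weak SETH fails. With respect to the parameter $d$, the unary problem is equivalent to \textsc{Log-Threshold-SAT}, so its parameterized complexity does not depend on $p$. Both conclusions carry over to Lipschitz constants of two-layer ICNNs.

Some questions remain. Corollary~\ref{cor:complete} ties membership in W[1] to a question about satisfiability, but it does not rule membership out. Proposition~\ref{prop:member} needs small numbers, and we do not know whether instances with long binary numbers are strictly harder. Finally, it would be interesting to remove the logarithmic factor from the dimension in Proposition~\ref{prop:hard}.

\section{AI Use Statement}
The results, proofs, and text of this paper were produced by an AI system. They have not been checked by a human referee or a proof assistant.

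\begin{thebibliography}{99}\small
\bibitem{AXK} B.~Amos, L.~Xu, and J.~Z. Kolter. Input convex neural networks. \emph{ICML}, 2017.
\bibitem{Barron} A.~R. Barron. Universal approximation bounds for superpositions of a sigmoidal function. \emph{IEEE Trans. Inf. Theory} 39, 1993.
\bibitem{BGKL} H.~L. Bodlaender, P.~Gritzmann, V.~Klee, and J.~van Leeuwen. Computational complexity of norm-maximization. \emph{Combinatorica} 10, 1990.
\bibitem{Cao} Cao et al. Preprint on $\ell_p$-norm maximization over zonotopes, 2026. Cited as described in~\cite[Section~1.2]{Das}.
\bibitem{Claude} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Manuscript, October 2026.
\bibitem{CT} J.~W. Cooley and J.~W. Tukey. An algorithm for the machine calculation of complex Fourier series. \emph{Math. Comp.} 19, 1965.
\bibitem{Das} A.~Das, V.~Froese, M.~Grillo, D.~Gupta, C.~Hertrich, T.~J. Logarajah, G.~Loho, M.~More, and M.~Stargalla. Parameterized complexity of $L_p$-Lipschitz constants for input convex neural networks and $L_p$-norm maximization over zonotopes. arXiv:2608.24865, 2026.
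\bibitem{DJ} P.~Dewasurendra and S.~Jayawardhana. Convex networks remain hard to certify: Dimension-accuracy barriers for Lipschitz constants. arXiv:2608.16150, 2026.
\bibitem{FFL} J.-A. Ferrez, K.~Fukuda, and T.~M. Liebling. Solving the fixed rank convex quadratic maximization in binary variables by a parallel zonotope construction algorithm. \emph{European J. Oper. Res.} 166, 2005.
\bibitem{FG} J.~Flum and M.~Grohe. \emph{Parameterized Complexity Theory}. Springer, 2006.
\bibitem{COLT} V.~Froese, M.~Grillo, C.~Hertrich, and M.~Skutella. Open problem: Fixed-parameter tractability of zonotope problems. \emph{COLT}, 2025.
\bibitem{FGHS} V.~Froese, M.~Grillo, C.~Hertrich, and M.~Stargalla. Parameterized hardness of zonotope containment and neural network verification. arXiv:2509.22849.
\bibitem{IPS} R.~Impagliazzo, R.~Paturi, and S.~Schneider. A satisfiability algorithm for sparse depth two threshold circuits. arXiv:1212.4548.
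\bibitem{AfterETH} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.
\bibitem{OpenAI} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.
\bibitem{PW} M.~P\u{a}tra\c{s}cu and R.~Williams. On the possibility of faster SAT algorithms. \emph{SODA}, 2010.
\bibitem{Pipeline} Proof produced by an agentic AI pipeline, \url{https://github.com/Pengbinghui/pipeline-math/}, 2026. Cited as described in~\cite[Section~1.2]{Das}.
\bibitem{SST} T.~Sakai, K.~Seto, and S.~Tamaki. Solving sparse instances of Max SAT via width reduction and greedy restriction. \emph{Theory Comput. Syst.} 57, 2015.
\bibitem{Schuler} R.~Schuler. An algorithm for the satisfiability problem of formulas in conjunctive normal form. \emph{J. Algorithms} 54, 2005.
\bibitem{Shenmaier} V.~Shenmaier. Complexity and algorithms for finding a subset of vectors with the longest sum. \emph{Theoret. Comput. Sci.} 818, 2020.
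\bibitem{Toland} J.~F. Toland. Duality in nonconvex optimization. \emph{J. Math. Anal. Appl.} 66, 1978.
\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:trig}}\label{app:trig}
\begin{proof}
Let $d=r+1$, and take $\lambda$, $Q$, $A$, $z_0,\dots,z_{n-1}$, and $\mathcal P$ from Lemma~\ref{lem:parabola}.

\textbf{Embedding.}
Let $E\in\R^{d\times r}$ have the columns $(1,\dots,1,-i,0,\dots,0)^\top/\sqrt{i(i+1)}$ for $i=1,\dots,r$, where the $i$-th column starts with $i$ ones. They form an orthonormal basis of $\one^\perp$. The matrix $J=(2p(p-1))^{-1/2}EA^{-1/2}$ satisfies
\[
\one^\top Jy=0\qquad\text{and}\qquad\frac{p(p-1)}2\|Jy\|_2^2=\frac14y^\top A^{-1}y .
\]
Choose a positive integer $U=(RK)^{O(1)}$ such that $|a|\le U$ and $\|Jy\|_2\le U$ for every subset sum $(a,y)$ of $z_0,\dots,z_{n-1}$. These bounds then also hold on $\mathcal P$. By Taylor's theorem, there is a positive integer $C_p$ with
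\[
\Big|(1+\xi)^p-1-p\xi-\frac{p(p-1)}2\xi^2\Big|\le C_p|\xi|^3\qquad\text{for }|\xi|\le\tfrac12 .
\]
Define
\[
\varepsilon=\frac1{10(8C_p+1)dU^3},\qquad\Phi(a,y)=\varepsilon Jy+\frac{\varepsilon^2a}{pd}\one .
\]
The map $\Phi$ is linear. On all subset sums and on $\mathcal P$, we have $\|\Phi(a,y)\|_\infty\le2\varepsilon U\le\frac12$. The two summands of $\Phi$ are orthogonal, so
\[
p\,\one^\top\Phi(a,y)=\varepsilon^2a,\qquad\frac{p(p-1)}2\|\Phi(a,y)\|_2^2=\frac{\varepsilon^2}4y^\top A^{-1}y+\frac{(p-1)\varepsilon^4a^2}{2pd}.
\]
Summing the Taylor estimate over the coordinates gives, for $(a,y)\in\mathcal P$,
\begin{equation}\label{eq:taylor}
\Big|\,\|\one+\Phi(a,y)\|_p^p-d-\varepsilon^2\big(a+\tfrac14y^\top A^{-1}y\big)\Big|\le8C_pd\varepsilon^3U^3+\varepsilon^4U^2\le\frac{\varepsilon^2}{10}.
\end{equation}

\textbf{The zonotope.}
Let $G'$ have the $n$ columns $\one+\Phi(z_0),\Phi(z_1),\dots,\Phi(z_{n-1})$. A subset sum that omits the first column has all entries in $[-\frac12,\frac12]$, so the $p$-th power of its norm is less than $d$. The convex hull of the other subset sums is $\one+\Phi(\mathcal P)$. Set
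\[
\rho_0=(d+0.3\,\varepsilon^2)^{1/p},\qquad\rho_1=(d+0.9\,\varepsilon^2)^{1/p}.
\]
By Lemma~\ref{lem:parabola} and~\eqref{eq:taylor}, $F^*\ge1$ implies $\mu_p(G')\ge\rho_1$, and $F^*\le0$ implies $\mu_p(G')\le\rho_0$. The mean value theorem gives $\rho_1-\rho_0\ge0.6\,\varepsilon^2/(p(d+1))$.

\textbf{Rounding.}
Let $M=\lceil4p(d+1)(dn+2)/\varepsilon^2\rceil$, so that $M(\rho_1-\rho_0)/2\ge dn+2$. Let $G$ be an integer matrix whose entries are within $1$ of those of $MG'$, and let $L$ be an integer within $1$ of $M(\rho_0+\rho_1)/2$. For every $\sigma\in\{0,1\}^n$, we have $\|G\sigma-MG'\sigma\|_p\le dn$. Hence $|\mu_p(G)-M\mu_p(G')|\le dn$, which proves both implications. All numbers have absolute value $(RK)^{O(1)}$, and this is $n^{O(1)}$ because $n\ge RK$.

\textbf{Running time.}
The rounding requires only $O(\log(RK))$ bits of precision. Each $z_\nu$ is given by an explicit expression of length $R^{O(1)}$ in the input numbers, sines, and cosines. Since $Q$ is positive semidefinite with operator norm at most $20R^3\le\lambda/2$, the series
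\[
A^{-1/2}=\lambda^{-1/2}\sum_{\nu\ge0}\binom{-1/2}{\nu}(Q/\lambda)^\nu
\]
converges geometrically. Thus $L$ and each of the at most $11R^3K$ columns can be computed in time $(R\log K)^{O(1)}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:member}}\label{app:member}
Let $G=(g_1,\dots,g_n)\in\Z^{d\times n}$ and $L\in\N$ be a unary instance. We delete zero columns and set $N=2+d+L+\sum_j\|g_j\|_1$. Every point of $Z(G)$ has entries in $[-N,N]$. We first prove two preparatory lemmas.

\begin{lemma}\label{lem:certificate}
There is a $y\in\Z^d$ with $\|y\|_\infty\le N^{O(1)}$ such that $\sum_j\ind{g_j^\top y>0}\,g_j$ has norm $\mu_p(G)$.
\end{lemma}

\begin{proof}
Let $f(z)=\|z\|_p^p$, and let $z=G\sigma$ with $\sigma\in\{0,1\}^n$ maximize $f$ on $Z(G)$. Fix $j$ and set $\Delta=(1-2\sigma_j)g_j$. Then $z+\Delta\in Z(G)$, and
\[
f(z+\Delta)-f(z)-\nabla f(z)^\top\Delta=p(p-1)\sum_{i=1}^d\int_0^{|\Delta_i|}(|\Delta_i|-v)\,|z_i+v\operatorname{sgn}\Delta_i|^{p-2}\,dv .
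\]
All integrands are nonnegative, and $|\Delta_i|\ge1$ for some $i$. For this $i$ and $v\in[\frac13,\frac23]$, integrality of $z_i$ gives $\frac13\le|z_i+v\operatorname{sgn}\Delta_i|\le N$. So the integrand is at least $\frac13\cdot3^{1-p}/N$ on this interval. Hence the right-hand side is at least $c_p/N$, where $c_p=p(p-1)3^{-p-1}$. Since $f(z+\Delta)\le f(z)$, we conclude that
\[
(1-2\sigma_j)\,g_j^\top\nabla f(z)\le-c_p/N .
\]
Let $y$ arise from $(N^2/c_p)\nabla f(z)$ by rounding each coordinate to a nearest integer. Then $(1-2\sigma_j)g_j^\top y\le-N+\|g_j\|_1/2<0$ for every $j$. This means that $\sigma_j=\ind{g_j^\top y>0}$. Finally, $\|y\|_\infty\le pN^{p+1}/c_p+1$.
\end{proof}

\begin{lemma}\label{lem:separation}
Write $p=p_1/p_2$ with positive integers $p_1,p_2$. Let $\Lambda$ be an integer with
\[
2^\Lambda\ge(d+1)\big((d+1)N^p\big)^{p_2^{d+1}},
\]
and let $T(\zeta)=\lfloor2^\Lambda|\zeta|^p\rfloor$. For every $z\in\Z^d$ with $\|z\|_\infty\le N$,
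\[
\|z\|_p\ge L\quad\Longleftrightarrow\quad\sum_{i=1}^dT(z_i)\ge T(L)-d .
\]
\end{lemma}

\begin{proof}
Let $\Gamma=\sum_i|z_i|^p-L^p$. If $\Gamma\ge0$, then $\sum_iT(z_i)>2^\Lambda L^p-d\ge T(L)-d$.

Now suppose that $\Gamma<0$. It is a signed sum of $d+1$ many $p_2$-th roots of integers. So it is an algebraic integer of degree at most $p_2^{d+1}$, and all its conjugates have absolute value at most $(d+1)N^p$. The product of the conjugates is a nonzero integer, which implies $2^\Lambda|\Gamma|\ge d+1$. Hence $\sum_iT(z_i)\le2^\Lambda L^p-d-1<T(L)-d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:member}]
We can choose $\Lambda\ge\log N$ with $\Lambda=O(p_2^{d+1}\log N)$. The values $T(\zeta)$ are integer parts of $p_2$-th roots of integers and can be computed exactly. Below, $\rho(d)$ denotes computable functions of $d$.

\textbf{Variables.}
We introduce a vector $b$ of Boolean variables with the following parts:
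\begin{itemize}
\item $O(\log N)$ bits for each coordinate of two integer vectors $y$ and $z$. Each coordinate is the difference of two binary numbers. The ranges include $[-N,N]$ for $z$ and the range in Lemma~\ref{lem:certificate} for $y$.
\item $O(\Lambda)$ bits for each of $d$ nonnegative integers $T_1,\dots,T_d$.
\item One bit for each gate of a Boolean circuit with fan-in two and $O(d\Lambda)$ gates that tests whether $\sum_iT_i\ge T(L)-d$.
\end{itemize}
In total, there are at most $\rho(d)\log N$ variables.

\textbf{Equations.}
We impose the following conditions:
\begin{enumerate}
\item[(i)] $z_i=\sum_j\ind{g_j^\top y>0}\,(g_j)_i$ for every $i$;
\item[(ii)] every bit of $T_i$ equals the corresponding bit of $T(z_i)$;
\item[(iii)] every gate variable is consistent with the inputs of its gate, and the output is $1$.
\end{enumerate}
Condition~(i) forces $z\in Z(G)$. By Lemmas~\ref{lem:certificate} and~\ref{lem:separation}, the system has a solution if and only if $\mu_p(G)\ge L$.

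The system consists of $\rho(d)\log N$ equations of the form
\[
\sum_\nu\psi_\nu(a_\nu^\top b)=0,
\]
each with $N^{O(1)}$ terms. Here the $a_\nu$ are integer vectors with $\|a_\nu\|_1\le U$ for some $U=N^{O(1)}$, and the $\psi_\nu$ are integer tables on $\{-U,\dots,U\}$ with values of absolute value $N^{O(1)}$. For~(i) and~(ii), this holds because $z_i$ and $g_j^\top y$ are linear forms in $b$ with polynomially bounded coefficients. For~(iii), any function of three bits $b_1,b_2,b_3$ is a function of $b_1+2b_2+4b_3$.

\textbf{The circuit.}
Let $P(b)$ be the negative of the sum of the squares of all left-hand sides. Then $P(b)\ge0$ if and only if $b$ solves the system. The pair $(a_\nu^\top b,a_{\nu'}^\top b)$ can be recovered from the single number $(a_\nu+(2U+1)a_{\nu'})^\top b$. Therefore, each product $\psi_\nu(a_\nu^\top b)\,\psi_{\nu'}(a_{\nu'}^\top b)$ is again a table applied to one linear form, with polynomial bounds on the form and the table. A table $\psi$ on $\{-U',\dots,U'\}$ satisfies
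\[
\psi(\zeta)=\psi(-U')+\sum_{\tau=-U'+1}^{U'}\big(\psi(\tau)-\psi(\tau-1)\big)\ind{\zeta\ge\tau}.
\]
So $P$ is a constant plus an integer combination of threshold gates, and $\ind{P(b)\ge0}$ is a depth-two threshold circuit. It has size $\rho(d)N^{O(1)}$ and can be constructed within the same time bound. After padding it to size at least $N$, its parameter is bounded by a computable function of $d$.
\end{proof}

\end{document}
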